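# Exact propagation laws and limit shapes for accelerating reaction–diffusion fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact leading-order position of accelerating fronts for reaction–diffusion equations with fractional or other heavy-tailed diffusion, when the reaction is of ignition type or has a power-law weak Allee effect. For the half-Laplacian with ignition temperature θ, a critical case in which even the order of growth was open, the front is at $t\log t/(\pi|\log(1-\theta)|)$. For heavier tails, ignition solutions converge to a discontinuous self-similar profile. With a weak Allee effect, the front is determined by the blow-up threshold of an ODE. The results hold in every dimension, and they give shape theorems for anisotropic kernels.

## 1. Introduction

### 1.1 Previous results

Consider $u_t+(-\Delta)^{\alpha/2}u=f(u)$ in $\mathbb R^d$, with $0<\alpha<2$. The basic question is where the front between the states 1 and 0 lies at large times.

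For Fisher–KPP reactions, Cabré and Roquejoffre [1, 2] proved that the front moves exponentially fast and found the exponent. (Our α is their 2α.) For localized data, Cabré, Coulon and Roquejoffre [3] located it up to a constant factor, and Roquejoffre and Tarfulea [4] obtained exact asymptotics and the limiting profile.

When $f'(0)=0$, linearization no longer locates the front. Ignition reactions have travelling waves for $\alpha>1$ (Mellet, Roquejoffre and Sire [5]). Gui and Huan [6] showed that there are none for ignition reactions with $\alpha\le1$, nor for $f(u)\asymp u^\beta$ with $\alpha<\beta/(\beta-1)$.

After bounds by Alfaro and Coville [7] and by Coville, Gui and Zhao [8], the best results in these cases are those of Zhang and Zlatoš [9], shown in the table. Bouin, Coville and Legendre independently obtained the Allee exponent [10] and the ignition lower bound for $\alpha<1$ [11], for general one-dimensional kernels.

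| Case | Known front position | This paper |
|---|---|---|
| Ignition, $\alpha=1$ | between $ct$ and $t^{1+\varepsilon}$; left open in [9] | order $t\log t$, explicit constant and shape |
| Ignition, $\alpha<1$ | $\asymp t^{1/\alpha}$ | exact constant, shape and profile |
| $f\sim ru^\beta$, $\alpha<\frac\beta{\beta-1}$ | $\asymp t^{\beta/(\alpha(\beta-1))}$ | exact constant, shape and profile |

To my knowledge, convergence of the rescaled front position was not known in any of these cases. Du and Ni [12] found exact acceleration rates for a different model, a KPP equation with a free boundary whose velocity is prescribed.

### 1.2 Setting

We study
$$u_t=\mathcal Lu+f(u),\qquad \mathcal L\varphi(x)=\tfrac12\int\big(\varphi(x+z)+\varphi(x-z)-2\varphi(x)\big)J(z)\,dz .$$

**Kernel.** The function $J\ge0$ is even, $\int(1\wedge|z|^2)J<\infty$, and $J(z)/J_\infty(z)\to1$ as $|z|\to\infty$, where
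$$J_\infty(z)=\kappa(z/|z|)\,|z|^{-d-\alpha}.$$
Here $\alpha>0$, and κ is positive, even and Lipschitz. This includes fractional Laplacians, anisotropic stable operators and convolution operators $J*u-u$.

**Reaction.** The function $f:\mathbb R\to\mathbb R$ is $L$-Lipschitz, positive on $(\theta,1)$ and zero elsewhere. In the *ignition* case, $0<\theta<1$. In the *Allee* case, $\theta=0$ and $f(u)/u^\beta\to r>0$ as $u\downarrow0$, with $\beta>1$.

**Data.** We treat two geometries together:

- *localized*: $d\ge1$ and $n(x)=|x|$;
- *front-like*: $d=1$ and $n(x)=\max(x,0)$. Planar data in $\mathbb R^d$ reduce to this case.

The datum $u_0$ is uniformly continuous, takes values in $[0,1]$, and vanishes where $n>R_0$. Since small data may die out, we assume invasion:
$$u(t,\cdot)\to1\ \text{ uniformly on }\{n\le R\},\ \text{ for every }R.\tag{I}$$
We also prove that (I) holds whenever $u_0\ge a>\theta$ on a translate of $\{n\le R_a\}$, with $R_a$ large enough (Lemma 2.3).

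A *gauge* is a continuous, positively 1-homogeneous function $N$ with $C^{-1}n\le N\le Cn$. We say that $u$ *spreads with gauge $N$ at rate $R(t)$* if, for every $\varepsilon>0$,
$$\inf_{N(x)\le(1-\varepsilon)R(t)}u(t,x)\to1,\qquad \sup_{N(x)\ge(1+\varepsilon)R(t)}u(t,x)\to0 .$$
The limit shape is then $\{N\le1\}$.

### 1.3 Results

**Theorem 1 (critical ignition).** *Let $\theta>0$ and $\alpha=1$. Put*
$$\Lambda=\log\frac1{1-\theta},\qquad b(q)=\int_{q\cdot z>1}J_\infty(z)\,dz=\frac12\int_{S^{d-1}}|q\cdot\omega|\,\kappa(\omega)\,d\omega .$$
*Let $N_*$ be the norm dual to $b$ in the localized case, and let $N_*=n/\kappa$ in the front-like case. Then $u$ spreads with gauge $N_*$ at rate $t\log t/\Lambda$.*

For the half-Laplacian, $b(q)=|q|/\pi$. So in every dimension and in both geometries, every level set lies at
$$n(x)=(1+o(1))\,\frac{t\log t}{\pi\,|\log(1-\theta)|}.$$

For $\alpha<1$, let $Y$ be the symmetric stable process with Lévy density $J_\infty$ and $Y_0=0$. Let $\mathcal G$ be the closure of its graph, which consists of the points $(\sigma,Y_\sigma)$ and $(\sigma,Y_{\sigma-})$. For a function $T\ge0$, define the random variables
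$$G_T(x)=\inf_{(\sigma,z)\in\mathcal G}\big[\sigma+T(x+z)\big],\qquad M_T(x)=\sup_{(\sigma,z)\in\mathcal G,\ \sigma>0}\frac{T(x)-T(x+z)}\sigma .$$
Call $y$ a *cone point* of $T$ if $n(y)>0$ and $T\ge T(y)-K|\cdot-\,y|$ for some $K$. The arrival time of the front is characterized by two conditions:

- **(Q1)** $\mathbb P(M_T(x)>1)\le\theta$ for every $x$;
- **(Q2)** $\mathbb P(M_T(y)\ge1)\ge\theta$ at every cone point $y$.

**Theorem 2 (ignition with $\alpha<1$).** *Let $\theta>0$ and $\alpha<1$. There is a unique continuous function $T\asymp n^\alpha$ satisfying (Q1) and (Q2). It is α-homogeneous, and*
$$u(t,t^{1/\alpha}x)\to U(x):=\mathbb P(G_T(x)<1)$$
*uniformly on $\{|T-1|\ge\varepsilon\}$, for each $\varepsilon>0$. Moreover, $U=1$ on $\{T<1\}$ and $0<U<\theta$ on $\{T>1\}$.*

*If κ is constant, as it is when $d=1$, then $T=n^\alpha/k$, where $k$ is the unique solution of*
$$\mathbb P\Big(\sup_{\sigma>0}\frac{1-n(e_1+Y_\sigma)^\alpha}{\sigma}>k\Big)=\theta .$$
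*In that case $U=F(1/T)$ on $\{T>1\}$, for an increasing homeomorphism $F:[0,1]\to[0,\theta]$.*

Thus, for constant κ, all levels $a\in[\theta,1)$ lie at $n(x)\sim(kt)^{1/\alpha}$. A level $a<\theta$ runs ahead, at $n(x)\sim(kt/F^{-1}(a))^{1/\alpha}$.

In the Allee case, put
$$m=\frac1{\beta-1},\qquad p=\frac{m+1}\alpha=\frac\beta{\alpha(\beta-1)} .$$
For a Lipschitz gauge $N$ and $t^p<N(x)$, consider the ODE
$$\partial_tw=rw^\beta+\mu S_N(t,x),\quad w(0,x)=0,\qquad S_N(t,x)=\int_{N(y)\le t^p}J_\infty(y-x)\,dy.\tag{1.1}$$
Let $\mu_N(x)$ be the supremum of those μ for which $w(\cdot,x)$ does not blow up before time $N(x)^{1/p}$.

**Theorem 3 (weak Allee effect).** *Assume $p>1$. There is a unique Lipschitz gauge $N_*$ with $\mu_{N_*}\equiv1$, and $u$ spreads with gauge $N_*$ at rate $t^p$. Moreover,*
$$t^m\,u(t,t^px)\to w(1,x)$$
*locally uniformly on $\{N_*>1\}$, where $w$ solves (1.1) with $N=N_*$ and $\mu=1$. If κ is constant, then $N_*=n/c_*$ with $c_*=\mu_n^{-1/\alpha}$.*

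For example, take $u_t+(-\Delta)^{1/2}u=u^2(1-u)$ on the line. The front is at $t^2/(2\pi)$ for front-like data, but at $t^2/(6\pi)$ for localized data (§5.5).

### 1.4 Method

For ignition, we run a Lévy path backwards in time from the front. The front settles where this path catches the burnt region with probability θ. With an Allee effect, a point ahead of the front evolves by an ODE forced by direct jumps from the burnt region.

I borrow several standard ideas: the probabilistic approach to fronts (Freidlin [13]), the principle of a single big jump [14], and barriers built from the reaction ODE [7, 8]. I also use Barles–Perthame half-relaxed limits, doubling of variables and Perron's method [15]. Basic facts on Lévy processes are in [16].

## 2. Tools

Let $X$ be the symmetric Lévy process with Lévy density $J$ and $X_0=0$, and let $P_t\varphi(x)=\mathbb E\varphi(x+X_t)$. A *solution* means a mild solution,
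$$u(t)=P_tu(0)+\int_0^tP_{t-\tau}f(u(\tau))\,d\tau,$$
with uniformly continuous data in $[0,1]$. Existence, uniqueness, continuity and the bounds $0\le u\le1$ are standard. So is comparison with smooth bounded supersolutions that have bounded derivatives.

By the Markov property,
$$\tau\mapsto u(t-\tau,x+X_\tau)+\int_0^\tau f\big(u(t-\sigma,x+X_\sigma)\big)\,d\sigma\tag{2.1}$$
is a bounded martingale on $[0,t]$. Since $f\ge0$, optional stopping gives
$$u(t,x)\ge(1-\varepsilon)\,\mathbb P\big(\exists\tau\in[0,t]:u(t-\tau,x+X_\tau)\ge1-\varepsilon\big).\tag{2.2}$$

Let $E=\{u>\theta\}\cup(\{0\}\times\{n\le R_0\})$. Stop (2.1) at the first entrance into $E$ after time $h$, or at time $t$ if there is none. Since $f\le L$, and $f(u)=0$ outside $E$, we get for $0<h\le t$
$$u(t,x)\le Lh+\mathbb P\big(\exists\tau\in[h,t]:(t-\tau,x+X_\tau)\in E\big).\tag{2.3}$$

Put $\gamma=\min(\alpha,1)$. For $\rho\ge1$,
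$$\int_{|z|>\rho}J\le C\rho^{-\alpha},\qquad \int_{|z|\le\rho}|z|^2J\le C\rho^{2-\gamma}.\tag{2.4}$$
Let $\widehat X$ be $X$ with its jumps larger than ρ removed. Applying Doob's inequality to $\widehat X$ gives, for both $X$ and $\widehat X$,
$$\mathbb P\Big(\sup_{\tau\le t}|X_\tau|\ge\rho\Big)\le Ct\rho^{-\gamma}.\tag{2.5}$$
If $\alpha<1$ and $vh\ge1$, summing (2.5) over the intervals $[2^ih,2^{i+1}h]$ gives
$$\mathbb P\big(\exists\tau\in[h,t]:|X_\tau|\ge v\tau\big)\le Cv^{-\alpha}t^{1-\alpha}.\tag{2.6}$$

**Lemma 2.1 (local comparison with an ODE).** *Let $\rho\ge1$, and let $g$ be $K$-Lipschitz with $g\le f$ on $[0,\bar\zeta]$. Let $\zeta:[0,h]\to[0,\bar\zeta]$ solve $\zeta'=g(\zeta)+Q(t)$, with $Q$ continuous. Suppose that a solution $u$ satisfies, for $y\in B(x,\rho)$ and $t\le h$,*
$$u(0,y)\ge\zeta(0),\qquad I(t,y):=\int_{|z|>\rho}u(t,y+z)J(z)\,dz\ge Q(t).$$
*Then $u(h,x)\ge\zeta(h)-C\bar\zeta\, e^{Kh}h\rho^{-\gamma}$.*

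*Proof.* Let $\nu=\int_{|z|>\rho}J$. The jumps larger than ρ form a bounded operator. Hence (2.1) also holds with $\widehat X$ in place of $X$ and $f(u)-\nu u+I$ in place of $f(u)$.

Put $D_\tau=\zeta(h-\tau)-u(h-\tau,x+\widehat X_\tau)$. Let σ be the first time at which $D\le0$ or $|\widehat X|\ge\rho$. The initial inequality gives $\sigma\le h$. Before time σ we have $u<\zeta\le\bar\zeta$ along the path, so
$$g(\zeta)+Q-\big(f(u)-\nu u+I\big)\le KD+\nu\bar\zeta .$$
Therefore $e^{K\tau}D_\tau+\nu\bar\zeta e^{Kh}\tau$, stopped at σ, is a submartingale. This gives
$$D_0\le\bar\zeta e^{Kh}\Big(\mathbb P\big(\sup_{\tau\le h}|\widehat X_\tau|\ge\rho\big)+\nu h\Big).$$
Now use (2.4) and (2.5). ∎

**Lemma 2.2.** *For $a\in(\theta,1)$ and $\varepsilon>0$, there are $\tau_0\ge1$ and $C$ with the following property. If $\tau\ge\tau_0$ and $u(t,\cdot)\ge a$ on $B(x,C\tau)$, then $u(t+\tau,x)\ge1-\varepsilon$.*

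*Proof.* We may assume $1-\varepsilon\ge a$. The solution of $\zeta'=f(\zeta)$, $\zeta(0)=a$, exceeds $1-\varepsilon/2$ from some time $\tau_0\ge1$ on. Lemma 2.1, with $g=f$ and $Q=0$, gives one radius that works for all $\tau\in[\tau_0,2\tau_0]$. Iterating covers all larger τ. ∎

Let $N$ be a Lipschitz gauge, and let $R\ge0$ increase to infinity. A solution $v$ is *ε-burnt up to time $t$* if $v(t',x)\ge1-\varepsilon$ whenever $t'\le t$ and $N(x)\le R(t')$.

Call $(N,R)$ *self-sustaining* if, for each sufficiently small ε, there is $t_0$ such that the following holds for $t\ge t_0$. Every solution $v$ that is ε-burnt up to time $t-1$ satisfies $v(t,\cdot)\ge1-\varepsilon$ on $\{N\le R(t)\}$.

**Lemma 2.3.** *Let $(N,R)$ be self-sustaining. If (I) holds, then for each small ε there is $t_1$ such that $u(t_1+\cdot)$ is ε-burnt for all time. Moreover, for each $a\in(\theta,1)$ there is $R_a$ such that (I) holds whenever $u_0\ge a$ on a translate of $\{n\le R_a\}$.*

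*Proof.* By (I), $u(t_1+\cdot)$ is ε-burnt up to time $t_0$ when $t_1$ is large. Induction in unit time steps gives the first claim.

For the second claim, fix a small $\varepsilon<1-\theta$. If $R_a$ is large, Lemma 2.2 shows that a translate of $u(\tau_0+\cdot)$ is ε-burnt up to time $t_0$, and hence for all time. Since $R\to\infty$, Lemma 2.2 then gives (I). ∎

For ignition, both bounds reduce to estimates on
$$H_h(t,x)=\mathbb P\big(\exists\tau\in[h,t]:N(x+X_\tau)\le R(t-\tau)\big).$$

**Lemma 2.4.** *Let $\theta>0$.*

*(a) Suppose there is $\theta'>\theta$ such that, for each fixed $A$ and all large $t$, we have $H_0(t,x)\ge\theta'$ whenever $R(t)<N(x)\le R(t+A)+A$. Then $(N,R)$ is self-sustaining.*

*(b) Suppose there is $\theta'<\theta$ such that, for each fixed $h>0$ and all large $t$, we have $H_h(t,x)\le\theta'$ whenever $N(x)>R(t)$. Then for each small $h$ there is $t_0$ such that, for $t\ge0$ and $N(x)>R(t+t_0)$,*
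$$u(t,x)\le Lh+C(t+t_0)\big(N(x)-R(t+t_0)\big)^{-\gamma}.\tag{2.7}$$

*Proof.* (a) Take ε with $a=(1-\varepsilon)\theta'>\theta$. Note that $H_0=1$ on $\{N\le R(t)\}$. If $v$ is ε-burnt up to a large time $t$, then (2.2) gives $v(t,\cdot)\ge a$ on $\{N\le R(t+A)+A\}$. For $A$ large, Lemma 2.2 gives $v(t+\tau_0,\cdot)\ge1-\varepsilon$ on $\{N\le R(t+\tau_0)\}$. Since $\tau_0\ge1$, this is the required property.

(b) Take $Lh<\theta-\theta'$. Choose $t_0\ge1$ so large that:

- the hypothesis holds from time $t_0$ on;
- $\{n\le R_0\}\subset\{N\le R(t_0)\}$;
- $Lh+P_tu_0\le\theta$ on $\{N>R(t_0)\}$ for $t\le h$.

We claim that $u(t,x)\le\theta$ whenever $N(x)>R(t+t_0)$. For $t\le h$ this follows from $u\le Lh+P_tu_0$. If the claim holds up to time $t-h$, then (2.3) gives
$$u(t,x)\le Lh+H_h(t+t_0,x)\le\theta .$$
This proves the claim by induction. Bounding $P_tu_0$ and $H_h$ by (2.5) gives (2.7). ∎

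## 3. The critical case: proof of Theorem 1

In this section $\alpha=1$ and $\ell=\log t$.

**Lemma 3.1.** *Fix $h>0$, $\eta\in(0,1]$ and $\Gamma\ge4$. As $t\to\infty$, uniformly for $q$ in compact subsets of $\mathbb R^d\setminus\{0\}$,*
$$\mathbb P\big(\exists\tau\in[h,t]:q\cdot X_\tau\ge\ell\tau\big)\le1-e^{-b(q)}+o(1),$$
$$\mathbb P\big(\exists\tau\in[h,\eta t]:q\cdot X_\tau\ge\ell\tau,\ |X_\tau|\le\Gamma\ell\tau\big)\ge1-e^{-b(q)+C/\Gamma}-o(1),$$
*where $C$ depends only on $J_\infty$.*

*Proof.* Fix a small $\delta>0$. Call a jump at time τ *big* if its size exceeds $\delta^3\ell\max(\tau,h)$. Let $Z$ be $X$ with the big jumps removed. By symmetry, $Z$ is a martingale. By (2.4), $\mathbb E|Z_\tau|^2\le C\delta^3\ell\tau^2$ for $\tau\ge h$ and large $t$.

At most $2\ell$ dyadic intervals cover $[h,t]$. Doob's inequality on each of them gives
$$\mathbb P\big(\exists\tau\in[h,t]:|Z_\tau|>\delta\ell\tau\big)\le C\ell\,\frac{\delta^3\ell}{(\delta\ell)^2}=C\delta .$$

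Big jumps arrive at rate at most $C_\delta/(\ell\max(\tau,h))$. Computing expected numbers of jumps, or of pairs of jumps, we obtain three bounds:

- A big jump occurs in $[0,h]$ with probability $O(1/\ell)$.
- Two big jumps occur at times $\tau<\tau'\le\ell\tau$, with $\tau\in[h,t]$, with probability $O(\log\ell/\ell)$.
- A jump larger than $\ell^{3/2}\tau$ occurs at some $\tau\in[h,t]$ with probability $O(\ell^{-1/2})$.

Outside these three events, the big jumps preceding a big jump at time $\tau\le t$ have total size at most $2\ell^{1/2}\tau\le\delta\ell\tau$. Let $\Delta_\tau$ be the last big jump in $[h,\tau]$, or 0 if there is none. Then, with probability at least $1-C\delta-o(1)$,
$$|X_\tau-\Delta_\tau|\le2\delta\ell\tau\qquad\text{for all }\tau\in[h,t].\tag{3.1}$$

Let $B$ be a Borel set at positive distance from 0. The number of times $\tau\in[h,\eta t]$ with a jump in $\ell\tau B$ is Poisson, with mean
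$$\int_h^{\eta t}\!\!\int_{\ell\tau B}J\,dz\,d\tau=(1+o(1))\frac{\log(\eta t/h)}\ell\int_BJ_\infty=(1+o(1))\int_BJ_\infty .$$
The error is uniform over sets $B$ that avoid a fixed neighbourhood of 0.

Under (3.1), the first event of the lemma forces such a jump with $\eta=1$ and $B=\{q\cdot z\ge1-2\delta|q|\}$. This set has $J_\infty$-mass $b(q)/(1-2\delta|q|)$.

Conversely, take $B=\{q\cdot z>1+2\delta|q|,\ |z|<\Gamma/2\}$. A jump in $\ell\tau B$ is big, and under (3.1) it produces the second event. This set has mass at least $b(q)/(1+2\delta|q|)-C/\Gamma$.

Let $t\to\infty$ and then $\delta\to0$. ∎

*Proof of Theorem 1.* Fix $\varepsilon>0$. In the localized case, choose a norm $N$, smooth away from 0, with $(1-\varepsilon)N_*\le N\le(1+\varepsilon)N_*$. In the front-like case, take $N=N_*$.

For $N(x)>0$ put $q=-\nabla N(x)$. The gradient of a norm has dual norm 1, so $1-\varepsilon\le b(q)\le1+\varepsilon$. In the front-like case $b(q)=1$. Also, for all $z$,
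$$N(x)-q\cdot z\le N(x+z)\le N(x)-q\cdot z+C|z|^2/N(x).\tag{3.2}$$
The first inequality is convexity. The second is Taylor's formula for $|z|\le|x|/2$, and the Lipschitz bound otherwise.

Let $R(t)=at\log(1+t)$. For $t\ge1$ and $0\le\tau\le t$,
$$a\ell\tau\le R(t)-R(t-\tau)\le a(\ell+2)\tau .$$

*Upper bound.* Let $a>(1+\varepsilon)/\Lambda$. If $N(x)>R(t)$ and $N(x+X_\tau)\le R(t-\tau)$, then (3.2) gives $q\cdot X_\tau\ge a\ell\tau$. By Lemma 3.1,
$$H_h\le1-e^{-(1+\varepsilon)/a}+o(1),$$
and the constant on the right is less than θ. So (2.7) holds. It gives $u\le Lh+O(1/\log t)$ on $\{N\ge(1+\varepsilon)R(t)\}$, where $h$ is arbitrarily small.

*Lower bound.* Let $a<a'<(1-\varepsilon)/\Lambda$, and choose Γ with $(1-\varepsilon)/a'-C/\Gamma>\Lambda$. Suppose that $R(t)<N(x)\le R(t+A)+A$, so that $N(x)\le R(t)+C_A\ell$.

If $\tau\in[h,\eta t]$, $q\cdot X_\tau\ge a'\ell\tau$ and $|X_\tau|\le\Gamma\ell\tau$, then (3.2) gives
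$$N(x+X_\tau)-R(t-\tau)\le\ell\tau\Big(a-a'+\frac{2a}\ell+\frac{C_A}h+\frac{C\Gamma^2\eta}a\Big).$$
The right side is negative if $h$ is large, η is small and $t$ is large. Lemma 3.1 therefore verifies the hypothesis of Lemma 2.4(a). By Lemma 2.3, $u\to1$ uniformly on $\{N\le(1-\varepsilon)R(t)\}$.

Letting $\varepsilon\to0$ and $a\to1/\Lambda$ in both bounds proves the theorem. ∎

## 4. Ignition with α < 1: proof of Theorem 2

In this section $p=1/\alpha$. The process $X^\lambda_\sigma=\lambda^{-1}X_{\lambda^\alpha\sigma}$ has Lévy density $J^\lambda(z)=\lambda^{d+\alpha}J(\lambda z)$. Our assumptions give
$$\int(1\wedge|z|^2)\,|J^\lambda-J_\infty|\to0\qquad(\lambda\to\infty).$$
Construct $Y$ and all the $X^\lambda$ from one Poisson process, by keeping the points under the graph of each density. Then $X^\lambda-Y$ is a symmetric Lévy process with density $|J^\lambda-J_\infty|$. Hence $X^\lambda\to Y$ locally uniformly in probability, and almost surely along subsequences.

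Since $\alpha<1$, the process $Y$ is the sum of its jumps. The sum $V_\sigma$ of their sizes up to time σ is an α-stable subordinator. It satisfies (2.5) for all $\rho>0$, and hence (2.6) on $(0,t]$. It follows that
$$|Y_\sigma|/\sigma\le V_\sigma/\sigma\to0\quad\text{almost surely as }\sigma\to0.\tag{4.1}$$

### 4.1 A comparison principle for the limit problem

**Lemma 4.1.** *Let $T\asymp n^\alpha$ be lower semicontinuous, and let $y$ be a cone point. Then $M_T(y)$ lies in any given open subinterval of $(0,\infty)$ with positive probability. The same holds for $G_T(y)$ and open subintervals of $(0,T(y))$.*

*Proof.* By Baire's theorem, the continuity points of $T$ are dense. So there are continuity points $y'$ with $T(y')<T(y)$ and $T(y')$ arbitrarily small. Fix one, together with $\sigma_0>0$ and a large $S$.

Let $V^\delta$ be the part of $V$ due to jumps of size at most δ. By (4.1), $\sup_{\sigma\le S}V^\delta_\sigma/\sigma\to0$ almost surely as $\delta\to0$. Fix δ so that this supremum is very small with positive probability.

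Independently, with positive probability there is exactly one larger jump in $[0,S]$, at a time close to $\sigma_0$ and with value close to $y'-y$.

On the intersection of these two events, use the cone inequality before that jump, continuity at $y'$ after it, and $T\ge0$ after time $S$. We find that $M_T(y)$ is as close as we wish to $(T(y)-T(y'))/\sigma_0$. Likewise, $G_T(y)$ is as close as we wish to $\min(T(y),\sigma_0+T(y'))$. Varying $y'$ and $\sigma_0$ proves the lemma. ∎

**Lemma 4.2.** *Let $T_1,T_2\asymp n^\alpha$. Suppose that $T_1$ is upper semicontinuous and satisfies (Q1), and that $T_2$ is lower semicontinuous and satisfies (Q2). Then $T_1\le T_2$.*

*Proof.* Suppose $T_1(x_0)>T_2(x_0)$. Let $g(t)=(1+\eta)t+\eta t^2$, with $\eta>0$ so small that $\delta:=T_1(x_0)-g(T_2(x_0))>0$. Set
$$\Phi(x,y)=T_1(x)-g(T_2(y))-K|x-y| .$$
We have $T_1(x)\le Cn(y)^\alpha+C|x-y|^\alpha$. Choose $K$ so that $\sup_{\rho\ge0}(C\rho^\alpha-K\rho)<\delta$. Then $\{\Phi\ge\delta\}$ is nonempty, compact and contained in $\{n(y)>0\}$. So Φ attains its maximum at some $(x,y)$ with $n(y)>0$.

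Varying $y$ alone and using $g'\ge1$ shows that $y$ is a cone point of $T_2$. The inequality $\Phi(x+z,y+z)\le\Phi(x,y)$ gives
$$T_1(x)-T_1(x+z)\ge(1+\eta)\big(T_2(y)-T_2(y+z)\big)$$
whenever the right side is nonnegative. Using Lemma 4.1 for the strict inequality, we obtain
$$\theta\ge\mathbb P\big(M_{T_1}(x)>1\big)\ge\mathbb P\Big(M_{T_2}(y)>\frac1{1+\eta}\Big)>\mathbb P\big(M_{T_2}(y)\ge1\big)\ge\theta .$$
This is a contradiction. ∎

### 4.2 Convergence

**Step 1: rough bounds.** Take $N=n$ and $R(t)=ct^p$.

If $n(x)>R(t)$ and $n(x+X_\tau)\le R(t-\tau)$, then $|X_\tau|\ge ct^{p-1}\tau$. By (2.6), $H_h\le Cc^{-\alpha}$ for large $t$. So (2.7) holds when $c$ is large.

For the lower bound, let $R(t)<n(x)\le R(t+A)+A$. Put $\lambda=n(x)$ and $e=x/\lambda$. Then
$$H_0(t,x)=\mathbb P\big(\exists\sigma\ge0:\ n(e+X^\lambda_\sigma)^\alpha+c^\alpha\sigma\le(R(t)/\lambda)^\alpha\big),$$
and $R(t)/\lambda\to1$. Hence $\liminf H_0\ge\inf_e\pi_c(e)$, where
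$$\pi_c(e)=\mathbb P\big(\exists\sigma:\ n(e+Y_\sigma)^\alpha+c^\alpha\sigma<1\big),\qquad n(e)=1 .$$
Each $\pi_c$ is lower semicontinuous. As $c\downarrow0$, $\pi_c(e)$ increases to $\mathbb P(\exists\sigma:n(e+Y_\sigma)<1)$. This probability is 1 by Blumenthal's zero–one law, because $\mathbb P(n(e+Y_\sigma)<1)\to1/2$ as $\sigma\to0$.

By compactness, $\inf_e\pi_c>\theta$ for small $c$. By Lemmas 2.4(a) and 2.3, $u\to1$ uniformly on $\{n\le ct^p/2\}$ for such $c$.

**Step 2: two arrival times.** Let $u_\lambda(t,x)=u(\lambda^\alpha t,\lambda x)$. Let $u^*(t,x)$ and $u_*(t,x)$ be the limsup and liminf of $u_\lambda(t',x')$ as $\lambda\to\infty$ and $(t',x')\to(t,x)$. Define
$$T_-(x)=\min\{t\ge0:u^*(t,x)\ge\theta\},\qquad T_+(x)=\max\big(\{0\}\cup\{t:u_*(t,x)\le\theta\}\big).$$
By Step 1, $C^{-1}n^\alpha\le T_-\le T_+\le Cn^\alpha$. The function $T_-$ is lower semicontinuous and $T_+$ is upper semicontinuous. By Lemma 2.2, $u_*(t,x)=1$ for $t>T_+(x)$.

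We claim that, for $t>0$,
$$\mathbb P\big(G_{T_+}(x)<t\big)\le u_*(t,x)\le u^*(t,x)\le\mathbb P\big(G_{T_-}(x)\le t\big).\tag{4.2}$$
Take $\lambda_j\to\infty$ and $(t_j,x_j)\to(t,x)$. Passing to a subsequence, assume that $X^{\lambda_j}\to Y$ almost surely.

Suppose $G_{T_+}(x)<t$. By upper semicontinuity, there is σ with $t-\sigma>T_+(x+Y_\sigma)$. Then $u_{\lambda_j}(t_j-\sigma,x_j+X^{\lambda_j}_\sigma)\to1$. The first inequality in (4.2) follows from (2.2) and Fatou's lemma.

Now suppose that the event in (2.3) occurs for infinitely many $j$, at rescaled times $\sigma_j$. A subsequence of $(\sigma_j,X^{\lambda_j}_{\sigma_j})$ converges to some $(\sigma,z)\in\mathcal G$. Either $u^*(t-\sigma,x+z)\ge\theta$, or $\sigma=t$ and $n(x+z)=0$. In both cases,
$$T_-(x+z)\le t-\sigma.\tag{4.3}$$
The last inequality in (4.2) follows from the reverse Fatou lemma, on letting $h\to0$.

**Step 3: $T_+$ satisfies (Q1).** The event $\{M_{T_+}(x)>1\}$ equals $\{G_{T_+}(x)<T_+(x)\}$. It is empty if $T_+(x)=0$. Otherwise, (4.2) bounds its probability by $u_*(T_+(x),x)\le\theta$.

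**Step 4: $T_-$ satisfies (Q2).** Let $y$ be a cone point with constant $K$, and let $t=T_-(y)>0$. There are $\lambda_j\to\infty$, numbers $\theta_j\le\theta$ tending to θ, and points of the closed sets $E_j=\{u_{\lambda_j}\ge\theta_j\}$ that converge to $(t,y)$.

Let $(t_j,y_j)$ minimize $t'+2K|y'-y|$ over $(t',y')\in E_j$. These minimizers are bounded, and any limit point $(t',y')$ satisfies
$$t-K|y'-y|\le T_-(y')\le t'\le t-2K|y'-y| .$$
So $(t_j,y_j)\to(t,y)$. By minimality, $(t_j-\sigma,y_j+z)\in E_j$ forces $|z|\ge\sigma/(2K)$.

Apply (2.3) at $(\lambda_j^\alpha t_j,\lambda_jy_j)$, and fix $\delta\in(0,t)$. By (2.6) with $v=\lambda_j^{1-\alpha}/(2K)$, entrances at rescaled times $\sigma\le\delta$ have probability at most $CK^\alpha\delta^{1-\alpha}$. Entrances at later times, for infinitely many $j$, give (4.3) at $y$ with $\sigma\ge\delta$, and hence $M_{T_-}(y)\ge1$. Therefore
$$\theta\le Lh+CK^\alpha\delta^{1-\alpha}+\mathbb P\big(M_{T_-}(y)\ge1\big).$$
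Letting $h,\delta\to0$ proves (Q2).

Lemma 4.2 now gives $T_+\le T_-$. So $T:=T_+=T_-$ is continuous and satisfies (Q1) and (Q2). It is unique by Lemma 4.2, and it is α-homogeneous because $u^*$ is scale invariant.

**Step 5: the profile.** Let $a(t,x)=\mathbb P(G_T(x)=t)$. For each $x$, this vanishes except at countably many $t$. By Fubini's theorem, $a(t,\cdot)=0$ almost everywhere, for almost every $t$. Since $Y_\delta$ has a density, the Markov property gives, for every $(t,x)$ and almost every $\delta>0$,
$$\mathbb P\Big(\inf_{\sigma\ge\delta}\big[\sigma+T(x+Y_\sigma)\big]=t\Big)=\mathbb E\,a(t-\delta,x+Y_\delta)=0.\tag{4.4}$$
If $G_T(x)=t<T(x)$, then this infimum equals $t$ for all small δ. Also, $G_T(x)\le T(x)$ always. Hence $a(t,x)=0$ whenever $t\ne T(x)$.

By (4.2), $u^*(1,x)=u_*(1,x)=U(x)$ when $T(x)\neq1$. This gives locally uniform convergence, and Step 1 makes it uniform at infinity. Clearly $U=1$ on $\{T<1\}$. On $\{T>1\}$, we have $U<\theta$ by the definition of $T_-$, and $U>0$ because $Y_{1/2}$ has full support.

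**Step 6: constant κ.** Uniqueness, symmetry and homogeneity give $T=n^\alpha/k$ for some $k>0$. The point $e_1$ is a cone point.

By (4.1), the event $M_T(e_1)=1$ implies the event in (4.4), with $(t,x)=(T(e_1),e_1)$, for all small δ. So it has probability zero. Conditions (Q1) and (Q2) then give $\mathbb P(M_T(e_1)>1)=\theta$. This is the stated equation for $k$, and Lemma 4.1 shows that its solution is unique.

By scaling, $U=F(1/T)$ with $F(s)=\mathbb P(G_T(e_1)<sT(e_1))$. On $[0,1]$, this function is continuous by Step 5 and strictly increasing by Lemma 4.1. Finally, $F(0)=0$ and $F(1)=\theta$. ∎

## 5. The weak Allee effect: proof of Theorem 3

Here $p=(m+1)/\alpha>1$. We will use the relations $m\beta=m+1$, $\alpha<m+1$ and $\gamma p>1$.

### 5.1 The ODE

Let $\phi(\tau)=(1-\tau)^{-m}$, so that $\phi'=m\phi^\beta$, and let $A_0=(m/r)^m$. Let $\mathcal B$ be the space of continuous functions $s$ on $[0,1)$ with $s/\phi^\beta\to0$ at 1, normed by $\|s\|=\sup|s|/\phi^\beta$.

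For $s\in\mathcal B$ with $s\ge0$ and $s\not\equiv0$, let $w_\mu$ solve
$$w'=rw^\beta+\mu s,\qquad w(0)=0 .$$
Let $\mu(s)$ be the supremum of those μ for which $w_\mu$ exists on $[0,1)$. It is nonincreasing in $s$, and $\mu(as)=\mu(s)/a$.

**Lemma 5.1.**

1. *We have $0<\mu(s)<\infty$. For $\mu\le\mu(s)$, the solution $w_\mu$ exists on $[0,1)$ and satisfies $w_\mu\le A_0\phi$.*
2. *If $\mu<\mu(s)$, then $w_\mu/\phi\to0$ at 1.*
3. *Let $\mu(s)=1$ and $\vartheta\in(0,1)$. For each $A>0$ below a threshold independent of $s$, there is a smooth $V\ge0$ on $[0,1]$ such that $W=V+A\phi$ satisfies*
$$W\le w_1+2A\phi,\qquad W'\ge rW^\beta+\vartheta^2s+\tfrac12mA\phi^\beta .$$
4. *The map $s\mapsto\mu(s)$ is continuous.*

*Proof.* (1) The functions $A_0(\tau_b-\tau)^{-m}$ solve $w'=rw^\beta$. So $w_\mu$ blows up before time 1 if and only if it exceeds $A_0\phi$ at some time. By continuous dependence, existence on $[0,1)$ is therefore a closed condition on $(\mu,s)$. It fails for large μ, since $w_\mu\ge\mu\int_0^\tau s$. It holds for small μ, since $A_0\phi/2$ is then a supersolution.

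(2) Put $\vartheta=\mu/\mu(s)$. The function $\vartheta w_{\mu(s)}$ is a supersolution, so $z=w_\mu/\phi\le\vartheta A_0$. Then
$$(1-\tau)z'=rz^\beta-mz+o(1)\le-m(1-\vartheta^{\beta-1})z+o(1),$$
which forces $z\to0$.

(3) Let $W_0=\vartheta w_\vartheta+A\phi$. By convexity,
$$W_0^\beta\le\vartheta w_\vartheta^\beta+(1-\vartheta)^{1-\beta}A^\beta\phi^\beta .$$
So $W_0'\ge rW_0^\beta+\vartheta^2s+\frac34mA\phi^\beta$ for small $A$.

By (2), $\vartheta w_\vartheta'\in\mathcal B$. Approximate it in $\mathcal B$, within ε, by a smooth nonnegative function vanishing near 1. Let $V$ be the primitive of this function with $V(0)=0$. Replacing $W_0$ by $W$ changes it by at most $\varepsilon\phi/m$, and changes the differential inequality by $O(\varepsilon)\phi^\beta$. Take ε small.

(4) Upper semicontinuity follows from the closedness in (1). For lower semicontinuity, normalize so that $\mu(s)=1$. If $\|\tilde s-s\|\le mA/2$, the supersolution in (3) shows that $\mu(\tilde s)\ge\vartheta^2$. ∎

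### 5.2 The limit shape

For a Lipschitz gauge $N$, write $T=N^{1/p}$. For $N(x)>0$, put
$$s_{N,x}(\tau)=T(x)^{m+1}S_N(\tau T(x),x)=N(x)^\alpha\int_{N(y)\le\tau^pN(x)}J_\infty(y-x)\,dy .$$
This depends on $x$ only through $\omega=x/|x|$. The domain of integration is at distance at least $(1-\tau)N(x)/\operatorname{Lip}N$ from $x$, so
$$s_{N,x}(\tau)\le C(\operatorname{Lip}N)^\alpha(1-\tau)^{-\alpha}.$$
Since $\alpha<m+1$, we have $s_{N,x}\in\mathcal B$. Rescaling (1.1) shows that $\mu_N(x)=\mu(s_{N,x})$.

Positive level sets of a gauge have measure zero. So dominated convergence and the bound above show that $s_{N,x}\in\mathcal B$ depends continuously on $(N,x)$, when gauges converge locally uniformly with bounded Lipschitz constants. By Lemma 5.1(4), so does $\mu_N(x)$. Moreover,
$$\mu_{aN}=a^{-\alpha}\mu_N,\qquad\text{and}\qquad \mu_{N_1}(x)\le\mu_{N_2}(x)\ \text{ if }N_1\le N_2,\ N_1(x)=N_2(x).\tag{5.1}$$

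**Lemma 5.2.** *There is a unique Lipschitz gauge $N_*$ with $\mu_{N_*}\equiv1$.*

*Proof.* Let $N_1$ and $N_2$ be two such gauges, and let $a=\max N_1/N_2$. At a maximum point, (5.1) gives $1\le a^{-\alpha}$. So $N_1\le N_2$, and uniqueness follows by symmetry.

If κ is constant, then $\mu_n$ is constant and $N_*=\mu_n^{1/\alpha}n$.

Otherwise $d\ge2$. Use geodesic distance on the sphere, and put $K=\operatorname{Lip}(\log\kappa)/\alpha$. Let $\mathcal S$ be the set of gauges $N$ such that $\mu_N\le1$ and $\log N$ is $(K+1)$-Lipschitz on the sphere.

By (5.1), $\mathcal S$ contains large multiples of $n$ and is closed under taking minima. Touching $N\in\mathcal S$ from below by a multiple of $n$ shows that $N\ge cn$, with $c>0$ independent of $N$. The set $\mathcal S$ is also closed under locally uniform limits. Hence $N_*:=\inf\mathcal S$ belongs to $\mathcal S$.

Let $O$ be a plane rotation through an angle $\varphi\ge0$. A change of variables gives $s_{N_*\circ O,x}\ge e^{-\alpha K\varphi}s_{N_*,Ox}$. So $e^{K\varphi}N_*\circ O\in\mathcal S$, and therefore $N_*\le e^{K\varphi}N_*\circ O$. This shows that $\log N_*$ is in fact $K$-Lipschitz.

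Suppose that $\mu_{N_*}<1$ somewhere, and hence on a closed spherical cap. Let $\xi\ge0$ be a nonzero 1-Lipschitz function supported in the cap. For small ε, the gauge $N=N_*e^{-\varepsilon\xi(x/|x|)}$ has $\mu_N\le1$. This holds on the cap by continuity, and elsewhere by (5.1). So $N\in\mathcal S$, which contradicts minimality. ∎

### 5.3 Upper bound

**The barrier.** Fix $\vartheta\in(0,1)$ and let $C_f=\sup_{a>0}f(a)/a^\beta$. Take $A\in(0,1)$ small enough for Lemma 5.1(3), and such that $C_f(2A)^\beta\le mA/10$. Let $w_*(\tau,\omega)$ be the solution $w_1$ for the source $s_{N_*,\omega}$.

Lemma 5.1(3) gives a function $W$ for each direction. By continuity, the same function works for nearby directions, with $\frac38$ in place of $\frac12$. The differential inequality is preserved under convex combinations. So a finite partition of unity on the sphere gives
$$W(\tau,\omega)=V(\tau,\omega)+A\phi(\tau),$$
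with $V\ge0$ smooth up to $\tau=1$. If the partition is fine enough, then also
$$W\le w_*+3A\phi\qquad\text{for }\tau\le1-A.\tag{5.2}$$

Mollify $\vartheta^{3/\alpha}N_*$ on the sphere. This gives a gauge $N$, smooth where it is positive and as close to $\vartheta^{3/\alpha}N_*$ as we wish, with
$$\|\vartheta^{-1}s_{N,\omega}-\vartheta^2s_{N_*,\omega}\|\le mA/8\quad\text{for all }\omega .$$

Write $T=N(x)^{1/p}$ and $D=T-t$. For $D>0$, set
$$\psi(t,x)=T^{-m}W(t/T,\omega)=T^{-m}V+AD^{-m},$$
and set $\psi=+\infty$ for $D\le0$. Where $D>0$, we have $AD^{-m}\le\psi\le CD^{-m}$ and
$$\psi_t\ge r\psi^\beta+\vartheta^{-1}S_N(t,x)+\tfrac14mAD^{-m-1}.\tag{5.3}$$

Let χ be smooth, concave and nondecreasing, equal to the identity on $[0,1]$ and constant on $[1/\vartheta,\infty]$. Put $\bar u=\chi(\psi)$. This function is smooth, with bounded derivatives, for $t\ge1$. We show that it is a supersolution for large $t$.

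**The diffusion term.** Where $\psi\ge1/\vartheta$, the function $\bar u$ is at its maximum and $f(\bar u)=0$, so there is nothing to check.

Elsewhere $D\ge(A\vartheta)^{1/m}$. Let $\rho=c_0DT^{p-1}$, with $c_0$ so small that $|T(y)-T(x)|\le D/2$ on $B(x,\rho)$. Then $\rho\to\infty$ uniformly as $t\to\infty$. Since $|\nabla T|\le CT^{1-p}$ and $|\nabla^2T|\le CT^{1-2p}$, we have $|\nabla^2\psi|\le CD^{-m}\rho^{-2}$ on this ball.

By (2.4) and the concavity of χ,
$$\mathcal L\bar u\le\chi'(\psi)\big(CD^{-m}\rho^{-\gamma}+I\big),\qquad I=\int_{|z|\ge\rho}\min\big(\psi(t,x+z),\vartheta^{-1}\big)J(z)\,dz .$$
The first term in the bracket is $o(D^{-m-1})$, because $D\rho^{-\gamma}\le CT^{1-\gamma p}\to0$. Also $f(\bar u)=\chi'(\psi)f(\psi)$. By (5.3), it remains to prove that, for large $t$,
$$I+f(\psi)\le r\psi^\beta+\vartheta^{-1}S_N(t,x)+\tfrac15mAD^{-m-1}.\tag{5.4}$$

**Near the front: $D\le\eta T$.** Here
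$$I\le C\rho^{-\alpha}\le CD^{-m-1}(D/T)^{m+1-\alpha}.$$
Fix η so small that $I\le\frac1{10}mAD^{-m-1}$ and $\psi\le2AD^{-m}$ in this region. Our choice of $A$ then gives $f(\psi)\le\frac1{10}mAD^{-m-1}$, and (5.4) follows.

**Away from the front: $D\ge\eta T$.** Here $\psi\le CT^{-m}$, so $f(\psi)\le r\psi^\beta+o(T^{-m-1})$.

In the integral $I$, the points $y=x+z$ with $T(y)>t+\sqrt T$ contribute $O(T^{-m/2}\rho^{-\alpha})=o(T^{-m-1})$. The remaining points contribute at most
$$(1+o(1))\,\vartheta^{-1}S_N(t+\sqrt T,x)=\vartheta^{-1}S_N(t,x)+o(T^{-m-1}).$$
The equality uses the uniform continuity of $s_{N,\omega}(\tau)$ for $\tau\le1-\eta/2$. This proves (5.4).

**Conclusion.** For large $t_0$ we have $\bar u(t_0,\cdot)\ge u_0$. By comparison, $u(t,x)\le\psi(t+t_0,x)$. Hence $u\to0$ uniformly on $\{N\ge(1+\varepsilon)t^p\}$, and
$$\limsup_{t\to\infty}t^mu(t,t^px)\le\psi(1,x)$$
locally uniformly on $\{N>1\}$. Now let $\vartheta\to1$, $A\to0$ and $N\to N_*$, and use (5.2). This proves both upper bounds in Theorem 3.

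### 5.4 Lower bound

**Lemma 5.3.** *For each $\varepsilon>0$ there is $C_\varepsilon$ with the following property. If $0<a<1$, $h\ge C_\varepsilon a^{1-\beta}$, and a solution satisfies $v(t,\cdot)\ge a$ on $B(x,C_\varepsilon h^{1/\gamma})$, then $v(t+h,x)\ge1-\varepsilon$.*

*Proof.* Fix $a_0$ such that $f(u)\ge ru^\beta/2$ on $[0,3a_0]$. For $a\le a_0$, apply Lemma 2.1 with $g(u)=ru^\beta/2$, $Q=0$, $\zeta(0)=a$ and $\bar\zeta=3a$. The ODE reaches $3a$ at time $C_1a^{1-\beta}$, and $K\le Ca^{\beta-1}$. So a lower bound $a$ on a ball of radius $C_2a^{(1-\beta)/\gamma}$ gives the lower bound $2a$ at its centre after that time.

Iterate until the bound exceeds $a_0$. The times and radii form geometric series, with sums at most $Ca^{1-\beta}$ and $Ca^{(1-\beta)/\gamma}$. Apply Lemma 2.2 for the remaining time. This costs a further radius $Ch\le Ch^{1/\gamma}$. ∎

**Lemma 5.4.** *Let $N$ be a Lipschitz gauge and $R(t)=t^p$. Suppose that $t_j\to\infty$, $y_j/t_j^p\to x$ and $0<\tau_1<N(x)^{1/p}$. Let $v_j$ be solutions that are ε-burnt up to time $\tau_1t_j$. If the solution of*
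$$z'=rz^\beta+(1-\varepsilon)S_N(\tau,x),\qquad z(0)=0,\tag{5.5}$$
*exists on $[0,\tau_1]$, then $\liminf_j t_j^m\,v_j(\tau_1t_j,y_j)\ge z(\tau_1)$.*

*Proof.* Let $\rho=t_j^{p'}$ with $1/\gamma<p'<p$. For $\tau\le\tau_1$ and $y\in B(y_j,\rho)$, the set $\{N\le(\tau t_j)^p\}$ is at distance at least $ct_j^p$ from $y$. So, uniformly in such τ and $y$,
$$t_j^{m+1}\int_{|\xi|>\rho}v_j(\tau t_j,y+\xi)J(\xi)\,d\xi\ge(1-\varepsilon)S_N(\tau,x)-o(1).$$

Let $z_\eta$ solve (5.5) with $r$ replaced by $r-\eta$ and the source replaced by $((1-\varepsilon)S_N-\eta)_+$. For large $j$, Lemma 2.1 applies with
$$\zeta(t)=t_j^{-m}z_\eta(t/t_j),\qquad \bar\zeta=Ct_j^{-m},\qquad K=C/t_j .$$
The error is $O(t_j^{-m}\,t_j\rho^{-\gamma})=o(t_j^{-m})$. Let $j\to\infty$ and then $\eta\to0$. ∎

**Spreading.** Let $N=aN_*$ with $a>1$, and let $\varepsilon<1-a^{-\alpha}$. We claim that $(N,t^p)$ is self-sustaining.

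If not, there are $t_j\to\infty$, solutions $v_j$ that are ε-burnt up to time $t_j-1$, and points $x_j$ with
$$N(x_j)\le t_j^p,\qquad v_j(t_j,x_j)<1-\varepsilon .$$
Lemma 2.2, applied from time $t_j-\tau_0$, forces $N(x_j)/t_j^p\to1$. So along a subsequence, $x_j/t_j^p\to x$ with $N(x)=1$.

Since $1-\varepsilon>a^{-\alpha}=\mu_N(x)$, the solution of (5.5) blows up at some time $\tau_b<1$. Choose $\tau_1<\tau_b$ such that $C_\varepsilon(z(\tau_1)/2)^{1-\beta}\le1-\tau_b$. Because $t_j^{1/\gamma}=o(t_j^p)$, Lemma 5.4 gives, for large $j$,
$$v_j(\tau_1t_j,\cdot)\ge\tfrac12z(\tau_1)\,t_j^{-m}\quad\text{on }B(x_j,C_\varepsilon t_j^{1/\gamma}).$$
Lemma 5.3 with $h=(1-\tau_1)t_j$ then gives $v_j(t_j,x_j)\ge1-\varepsilon$. This contradiction proves the claim.

By Lemma 2.3, $u(t_1+\cdot)$ is ε-burnt for all time. Since $a>1$ is arbitrary and ε is arbitrarily small, $u\to1$ uniformly on $\{N_*\le ct^p\}$ for every $c<1$.

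**The profile.** Let $N_*(x)>1$. Since $(1-\varepsilon)S_N\le S_{N_*}$, the solution of (5.5) exists on $[0,1]$. Apply Lemma 5.4 to $u(t_1+\cdot)$ with $\tau_1=1$. It gives
$$\liminf_{t\to\infty,\ x'\to x}t^mu(t,t^px')\ge z(1).$$
As $a\downarrow1$ and $\varepsilon\to0$, we have $z(1)\to w(1,x)$. This completes the proof of Theorem 3. ∎

### 5.5 Explicit constants

By Lemma 5.1(2), if $w_\mu$ exists on $[0,1)$ and is not $o(\phi)$, then $\mu=\mu(s)$. This gives closed formulas in two cases with $d=1$.

**Front-like data and $\beta=1+1/\alpha$.** Here $m=\alpha$, $p=\beta$ and $s_{n,1}=\frac\kappa\alpha(1-\tau^p)^{-\alpha}$. The function
$$w=B\tau(1-\tau^p)^{-\alpha},\qquad B=\Big(\frac{1+\alpha}r\Big)^\alpha,$$
solves the ODE with $\mu=\alpha B/\kappa$. Hence
$$c_*=\frac r{1+\alpha}\Big(\frac\kappa\alpha\Big)^{1/\alpha}.$$

**Localized data, $\alpha=1$ and $\beta=2$.** Here $s_{n,1}=2\kappa\tau^2/(1-\tau^4)$. The function $w=4\tau^3/(r(1-\tau^4))$ solves the ODE with $\mu=6/(r\kappa)$. Hence $c_*=r\kappa/6$.

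For the half-Laplacian, $\kappa=1/\pi$. With $r=1$, these formulas give the positions $t^2/(2\pi)$ and $t^2/(6\pi)$ stated in §1.3.
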